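# Densities of singular SDEs with fractional noise, without sewing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anzeletti, Galeati, Richard and Tanré proved fixed-time and time-integrated Besov bounds for the conditional law of an SDE with distributional drift and fractional noise. We give a short proof of both bounds in the full range of parameters, including the a priori estimate on which they rest. The argument conditions each Littlewood–Paley block on a single earlier time. It uses no sewing lemma, stochastic or deterministic. We then deduce their two-sided Gaussian bounds without Girsanov's theorem, bridges or fractional calculus.

## 1. Results

### Setting

Let $B$ be a $d$-dimensional fractional Brownian motion of index $H\in(0,\infty)\setminus\mathbb N$ with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. Thus $B_t=\int_0^tK(t,r)\,dW_r$ for an $(\mathcal F_t)$-Brownian motion $W$. For $H>1$, $B$ is the time integral of a fractional Brownian motion of index $H-1$. Consider
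$$X_t=X_0+\int_0^t b_r(X_r)\,dr+B_t,\qquad 0\le t\le T,$$
where $X_0$ is $\mathcal F_0$-measurable and, with $1/q+1/q'=1$,
$$b\in L^q([0,T];\mathcal B^\gamma_{\infty,\infty}),\qquad q\in(1,\infty],\qquad 1-\frac1{H(q'\vee2)}<\gamma<1. \tag{1}$$

We use the notion of solution of [1]. There are drifts $b^n\in L^q([0,T];C_b^\infty)$, bounded in $L^q\mathcal B^\gamma_{\infty,\infty}$ and converging to $b$ in $L^q\mathcal B^{\gamma'}_{\infty,\infty}$ for all $\gamma'<\gamma$, whose classical solutions $X^n$ converge to $X$ in $L^2(\Omega;C[0,T])$. Put
$$N(u,v)=\sup_n\|b^n\|_{L^q([u,v];\mathcal B^\gamma_{\infty,\infty})},\qquad \kappa=\frac1{q'}+(\gamma-1)H.$$
Condition (1) gives $\kappa>0$.

By [8], the solution exists and every such sequence $(b^n)$ yields it. Taking mollifications of $b$, one may therefore replace $N(u,v)$ by the corresponding norm of $b$. Our proofs do not use this well-posedness theory.

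Let $\mu_{u,t}=\mathcal L(X_t\mid\mathcal F_u)$ be the time-$t$ marginal of a regular conditional law of the path $X$. The main theorem of [1] is the following.

**Theorem 1** ([1, Theorem 1.2]). *Assume (1).*

*(a) Let $0<\eta<\gamma-1+\frac1{Hq'}$ and $0\le u<t\le T$. Almost surely $\mu_{u,t}$ has a density, and*
$$\|\mu_{u,t}\|_{\mathcal B^\eta_{1,\infty}}\le C\big(1+(t-u)^{-\eta H}\big).$$

*(b) Let $m\in(1,2]$, $0<\eta<\min\{\gamma-1+\frac1H,\frac1{mH}\}$ and $0\le u<T$. Almost surely*
$$\|\mu_{u,\cdot}\|_{L^m([u,T];\mathcal B^\eta_{1,\infty})}\le C(T-u)^{\frac1m-\eta H}.$$

*The constants depend only on $d$, the exponents, $N(0,T)$ and, in (b), $T$.*

Their second result on the law is this.

**Theorem 2** ([1, Theorem 1.5]). *Let $H<\frac12$, $q=\infty$, $\gamma>1-\frac1{2H}$ and $X_0=x_0\in\mathbb R^d$. There is $C$ such that for all $t\in(0,T]$, $X_t$ has a density satisfying*
$$C^{-1}t^{-Hd}e^{-C|y-x_0|^2/t^{2H}}\le p(t,y)\le Ct^{-Hd}e^{-|y-x_0|^2/(Ct^{2H})},\qquad y\in\mathbb R^d.$$

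### Previous work

Olivera and Tudor [16] proved Besov regularity of the density for Hölder drifts. Galeati, Harang and Mayorcas [9] obtained time-integrated regularity using Girsanov's theorem. Li, Panloup and Sieber [14] proved Gaussian bounds for drifts that are functions. I know of no proofs of Theorems 1 and 2 other than those in [1].

There, Theorem 1(a) is proved by a conditional version of Romito's lemma and a rescaling. Theorem 1(b) is proved separately, by a shifted sewing lemma and duality in Lebesgue–Besov spaces. Both parts rest on two a priori estimates adapted from Galeati and Gerencsér [8], one for $\gamma>0$ and one for $\gamma<0$. The latter needs a version of Lê's stochastic sewing lemma [12], which remains the standard tool for such estimates (see, for example, [5]). Theorem 2 is proved by Girsanov's theorem, fractional calculus and stochastic sewing along fractional Brownian bridges.

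### What is new

Sections 2–4 give a complete proof of Theorem 1. The a priori estimate comes from a second-moment computation that is the same for every sign of $\gamma$. Parts (a) and (b) are then two cases of one stronger statement.

**Theorem 3.** *Assume (1). Let $m\in[1,\infty]$ and $0<\eta H<\kappa+\frac1{m\vee q}$. Let $0\le u<v\le T$ with $v-u\le1$. There is a deterministic measurable function $R:(u,v]\to[0,\infty]$ such that, for each $t\in(u,v]$, almost surely*
$$\|\mu_{u,t}\|_{\mathcal B^\eta_{1,1}}\le C(t-u)^{-\eta H}+R(t),$$
*and*
$$\|R\|_{L^m(u,v)}\le C\,N(u,v)\,(v-u)^{\frac1m-\eta H+\kappa}.$$
*For $m=\infty$ the bound on $R$ holds at every $t$. The constant depends only on $d,H,q,\gamma,m,\eta$.*

This bound is linear in the drift, whereas the bound in [1, Theorem 4.1] is quadratic when $\gamma<0$.

Section 5 gives a new proof of Theorem 2 and is not needed for Theorem 1. We do not revisit the McKean–Vlasov applications in [1].

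Several ingredients are borrowed. Freezing the drift shortly before the final time is due to Fournier and Printems [7], and was developed in [6, 16, 18]. Measuring the drift by its prediction error comes from [10, 8], and closing the estimate by absorption follows [8]. The split (9) below is the usual one into a centred part and a compensator. Stochastic sewing performs it at every scale, while we need it only once per frequency.

## 2. Two elementary lemmas

Write $E_s=E[\,\cdot\mid\mathcal F_s]$, and take jointly measurable versions of conditional expectations. In Sections 2–4, constants $c,C>0$ depend only on $d$ and the exponents. We use two sets of standard facts.

**The noise.** For $s<t$, the variable $B_t-E_sB_t=\int_s^tK(t,r)\,dW_r$ is independent of $\mathcal F_s$. Its law is $\mathcal N(0,\sigma(s,t)^2I)$, where
$$c(t-s)^H\le\sigma(s,t)\le C(t-s)^H. \tag{2}$$
The lower bound is local nondeterminism; see [17, Lemma 7.1], and [8, Section 1.4] for $H>1$.

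**Littlewood–Paley blocks.** We index the blocks $\Delta_\lambda$ by $\lambda\in\{1,2,4,\dots\}$, with $\Delta_1$ the low-frequency block. They are convolutions with even Schwartz functions of uniformly bounded $L^1$ norm. We use the norms
$$\|f\|_{\mathcal B^\gamma_{\infty,\infty}}=\sup_\lambda\lambda^\gamma\|\Delta_\lambda f\|_\infty,\qquad \|\mu\|_{\mathcal B^\eta_{1,1}}=\sum_\lambda\lambda^\eta\|\Delta_\lambda\mu\|_{L^1}\ \ge\ \|\mu\|_{\mathcal B^\eta_{1,\infty}}.$$
If the sum is finite for some $\eta>0$, then $\mu=\sum_\lambda\Delta_\lambda\mu$ converges in $L^1$, so $\mu$ has a density.

For $f=\Delta_\lambda g$ with $g$ bounded, and a standard Gaussian vector $\mathcal N$, we have [2, Lemmas 2.1 and 2.4]
$$\|\nabla f\|_\infty\le C\lambda\|f\|_\infty,\qquad\text{and, if }\lambda>1,\quad \sup_x|Ef(x+\sigma\mathcal N)|\le Ce^{-c\lambda^2\sigma^2}\|f\|_\infty. \tag{3}$$

Until we pass to the limit in Section 4, **assume that $b\in L^q([0,T];C^1_b)$**, so that $X$ is a classical solution. Set
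$$\varphi_t=\int_0^tb_r(X_r)\,dr,\qquad D(s,t)=\big\|E_s|\varphi_t-E_s\varphi_t|\big\|_{L^\infty(\Omega)}.$$
Then $D(s,\cdot)$ is finite and continuous, and
$$\varphi_t-E_s\varphi_t=\int_s^t\big(b_r(X_r)-E_sb_r(X_r)\big)\,dr. \tag{4}$$

**Lemma 4 (freezing).** *Let $s<t$. For $f\in C_b^1$,*
$$E_s|f(X_t)-E_sf(X_t)|\le C\|\nabla f\|_\infty\big((t-s)^H+D(s,t)\big). \tag{5}$$
*For $f=\Delta_\lambda g$ with $g$ bounded and $\lambda>1$,*
$$|E_sf(X_t)|\le C\|f\|_\infty\big(e^{-c\lambda^2(t-s)^{2H}}+\lambda D(s,t)\big). \tag{6}$$

*Proof.* Write
$$X_t=\hat X+(B_t-E_sB_t)+(\varphi_t-E_s\varphi_t),$$
where $\hat X$ is $\mathcal F_s$-measurable. The left side of (5) is at most $2E_s|f(X_t)-f(\hat X)|$, so (5) follows from (2).

For (6), replacing $X_t$ by $\hat X+(B_t-E_sB_t)$ costs at most $\|\nabla f\|_\infty D(s,t)$. Now apply (2) and (3). ∎

**Lemma 5 (sliding windows).** *Let $\beta\in L^q[s,t]$ have norm $w$, and let $0<h\le\ell=t-s$. Put $\beta_h(r)=\|\beta\|_{L^q[(r-h)\vee s,\,r]}$. Then, for $m\in[1,\infty]$,*
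$$\|\beta_h\|_{L^m[s,t]}\le w\,\ell^{1/m}(h/\ell)^{1/(m\vee q)}.$$

*Proof.* We have $\beta_h\le w$ everywhere, and $\|\beta_h\|_{L^q}\le wh^{1/q}$ by Fubini. For $m\ge q$, interpolate between these two bounds. For $m<q$, use the second bound and Hölder's inequality. ∎

## 3. The a priori estimate

Let
$$\beta(r)=\|b_r\|_{\mathcal B^\gamma_{\infty,\infty}},\qquad \rho(s,t)=(t-s)^\kappa\|\beta\|_{L^q[s,t]}.$$
The number $\rho(s,t)$ measures the size of the drift relative to the noise on $[s,t]$.

**Proposition 6.** *There are $\delta,C>0$, depending only on $d,H,q,\gamma$, such that*
$$D(s,t)\le C\rho(s,t)(t-s)^H\qquad\text{whenever } t-s\le1\text{ and }\rho(s,t)<\delta.$$

*Proof.* If $q>2$, then (1) also holds with $q=2$, and by Hölder's inequality this change can only decrease $\rho$. So assume $q\le2$. The condition on $\gamma$ in (1) then says exactly that
$$\theta:=q'(1-\gamma)\in(0,1/H).$$

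Call $[s,t]$ *good* if $t-s\le1$ and $\rho(s,t)<\delta$, with $\delta$ to be chosen. Subintervals of good intervals are good. Let $M$ be the least constant such that
$$D(s,t)\le M\rho(s,t)(t-s)^H\quad\text{on all good intervals.}$$

To ensure that $M$ is finite, add $\varepsilon\|\nabla b_r\|_\infty$ to $\beta(r)$ throughout this proof. Indeed, for $t-s\le1$, (4), (5) and Gronwall's lemma give
$$D(s,t)\le C_b(t-s)^H\int_s^t\|\nabla b_r\|_\infty\,dr\le C_b\,\varepsilon^{-1}\rho(s,t)(t-s)^H,$$
where $C_b$ depends on $b$ and we used $\kappa<1/q'$. We will prove
$$M\le C_0(1+\delta M) \tag{7}$$
with $C_0$ independent of $b$, $\varepsilon$ and $\delta$. Taking $\delta=1/(2C_0)$ gives $M\le2C_0$, and letting $\varepsilon\to0$ proves the proposition.

Fix a good interval $[s,t]$ and put
$$\ell=t-s,\qquad w=\|\beta\|_{L^q[s,t]},\qquad S=\rho(s,t)\ell^H=w\,\ell^{1/q'+\gamma H}.$$
Since $\sum_\lambda\|\Delta_\lambda b_r\|_\infty\le C\|b_r\|_{C^1_b}$, we can expand (4) as
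$$\varphi_t-E_s\varphi_t=\sum_\lambda I_\lambda,\qquad I_\lambda=\int_s^t(F_r-E_sF_r)\,dr,\qquad F_r=(\Delta_\lambda b_r)(X_r).$$
Fix $\lambda$ and write $z=\lambda\ell^H$. We have $\|\Delta_\lambda b_r\|_\infty\le\lambda^{-\gamma}\beta(r)$, and Hölder's inequality gives
$$\lambda^{-\gamma}\int_s^t\beta(r)\,dr\le z^{-\gamma}S. \tag{8}$$

**Low frequencies: $z\le1$.** Use (5), (3) and (8), together with $D(s,r)\le\delta M\ell^H$. This gives
$$E_s|I_\lambda|\le C(1+\delta M)\,z^{1-\gamma}S.$$

**High frequencies: $z>1$.** Here $\lambda>1$, because $\ell\le1$. Put $h=\ell z^{-\theta}$ and $r^-=(r-h)\vee s$, and split
$$F_r-E_sF_r=U_r+V_r,\qquad U_r=F_r-E_{r^-}F_r,\qquad V_r=E_{r^-}F_r-E_sF_r. \tag{9}$$
The choice of $h$ gives
$$\lambda^{-\gamma}wh^{1/q'}=z^{-1}S,\qquad \lambda h^H=z^{1-\theta H},\qquad wh^\kappa\le\delta. \tag{10}$$
Hölder's inequality and Lemma 5 with $m=q'\ge q$ give
$$\int_s^t\beta(r)\beta_h(r)\,dr\le w^2h^{1/q'}. \tag{11}$$

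*The term $U$.* If $s\le v\le r-h$, then $U_v$ is $\mathcal F_{r^-}$-measurable, so $E_s[U_r\cdot U_v]=0$. Also $|U_r|\le2\lambda^{-\gamma}\beta(r)$ and $\int_{r^-}^r\beta\le h^{1/q'}\beta_h(r)$. By (11) and (10),
$$E_s\Big|\int_s^tU_r\,dr\Big|^2\le8\lambda^{-2\gamma}\int_s^t\beta(r)\int_{r^-}^r\beta(v)\,dv\,dr\le8\lambda^{-2\gamma}w^2h^{2/q'}=8(z^{-1}S)^2.$$

*The term $V$.* It vanishes for $r\le s+h$. For $r>s+h$, the interval $[r-h,r]$ is good, so $D(r-h,r)\le Mh^{H+\kappa}\beta_h(r)$. By (6),
$$E_s|V_r|\le2\|E_{r-h}F_r\|_{L^\infty(\Omega)}\le C\lambda^{-\gamma}\beta(r)\Big(e^{-c\lambda^2h^{2H}}+M\lambda h^{H+\kappa}\beta_h(r)\Big).$$
Integrate in $r$, using (8) for the first term and (11) for the second. The second contributes at most $CM$ times the product of the three quantities in (10). Hence
$$E_s\Big|\int_s^tV_r\,dr\Big|\le C\Big(z^{-\gamma}e^{-cz^{2(1-\theta H)}}+\delta Mz^{-\theta H}\Big)S.$$

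**Summation.** Altogether,
$$D(s,t)\le C(1+\delta M)S\Big[\sum_{z\le1}z^{1-\gamma}+\sum_{z>1}\Big(z^{-1}+z^{-\gamma}e^{-cz^{2(1-\theta H)}}+z^{-\theta H}\Big)\Big].$$
Here $z$ runs through a geometric progression of ratio 2. Since $\gamma<1$ and $0<\theta H<1$, the bracket is bounded independently of $\ell$. This proves (7). ∎

## 4. Proofs of Theorems 3 and 1

**Proof of Theorem 3.** Define
$$k_\lambda(t)=\sup_{g\in C_b,\ |g|\le1}\big\|E_u(\Delta_\lambda g)(X_t)\big\|_{L^\infty(\Omega)}\le C.$$
Testing against a countable dense subset of the unit ball of $C_0(\mathbb R^d)$ shows that $\|\Delta_\lambda\mu_{u,t}\|_{L^1}\le k_\lambda(t)$ almost surely. So it suffices to bound $\sum_\lambda\lambda^\eta k_\lambda(t)$.

For $\lambda>1$ and $u\le s<t\le v$, we claim that
$$k_\lambda(t)\le C\big(e^{-cx^2}+x\,\rho(s,t)\big),\qquad x=\lambda(t-s)^H. \tag{12}$$
If $\rho(s,t)<\delta$, this follows from $E_u=E_uE_s$, (6) and Proposition 6. Otherwise it follows from $k_\lambda\le C$, because $\inf_{x\ge0}(e^{-cx^2}+\delta x)>0$.

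Put $\ell=v-u$, $z=\lambda\ell^H$ and $A=H+\kappa+\frac1{m\vee q}$. The hypothesis on $\eta$ lets us choose $\vartheta$ with
$$\frac{1+\eta}{A}<\vartheta<\frac1H.$$

For $z\le1$, use $k_\lambda\le C$. For $z>1$, put $h=\ell z^{-\vartheta}$ and use (12) with $s=(t-h)\vee u$. Since $t-s$ equals either $t-u$ or $h$,
$$k_\lambda(t)\le C\Big(e^{-c\lambda^2(t-u)^{2H}}+e^{-cz^{2(1-\vartheta H)}}+\lambda h^{H+\kappa}\beta_h(t)\Big),$$
where $\beta_h$ is as in Lemma 5 on $[u,v]$.

Multiply by $\lambda^\eta$ and sum over $\lambda$. The first exponential contributes at most $C(t-u)^{-\eta H}$. The second exponential and the terms with $z\le1$ contribute at most $C\ell^{-\eta H}\le C(t-u)^{-\eta H}$. Thus
$$\sum_\lambda\lambda^\eta k_\lambda(t)\le C(t-u)^{-\eta H}+R(t), \tag{13}$$
where $R(t)=C\sum_{z>1}\lambda^{1+\eta}h^{H+\kappa}\beta_h(t)$. By Lemma 5,
$$\|R\|_{L^m(u,v)}\le C\|\beta\|_{L^q[u,v]}\,\ell^{\frac1m-\eta H+\kappa}\sum_{z>1}z^{1+\eta-\vartheta A}.$$
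The last sum is bounded because $\vartheta A>1+\eta$. For $m=\infty$ the bound holds at every $t$, since $\beta_h\le\|\beta\|_{L^q[u,v]}$ everywhere. This proves the theorem for smooth drifts.

For general $b$, let $k_\lambda^n$ and $R^n$ correspond to $X^n$. Each $\Delta_\lambda g$ is bounded and continuous, so $E_u(\Delta_\lambda g)(X^n_t)\to E_u(\Delta_\lambda g)(X_t)$ in $L^1(\Omega)$. Therefore $k_\lambda(t)\le\liminf_nk^n_\lambda(t)$. By Fatou's lemma, (13) holds for $X$ with $R=\liminf_nR^n$, and this $R$ satisfies the stated bound. ∎

**Proof of Theorem 1.** First consider intervals of length at most one.

(a) The hypothesis says that $0<\eta H<\kappa$. Apply Theorem 3 with $m=\infty$ and $v=t$.

(b) If $m\le q$, then $\eta H<1+(\gamma-1)H=\kappa+1/q$. If $m>q$, then $\eta H<1/m<\kappa+1/m$. In both cases Theorem 3 applies with $v=T$. By Fubini, almost surely its bound holds for almost every $t$. Since $\eta H<1/m$, the $L^m(u,T)$ norm of $(t-u)^{-\eta H}$ is $C(T-u)^{1/m-\eta H}$, and (b) follows.

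For longer intervals, note that $\mu_{u,t}=E_u\mu_{s,t}$ when $u\le s<t$. By Jensen's inequality, a deterministic bound for the norm of $\mu_{s,t}$ is also a bound for that of $\mu_{u,t}$. In (a), take $s=t-1$. In (b), cut $[u,T]$ into at most $T+1$ pieces of length at most one, and take $s$ to be the left endpoint of each piece. ∎

## 5. Proof of Theorem 2

Decreasing $\gamma$ if necessary, assume $1-\frac1{2H}<\gamma<0$. Put
$$a=1+\gamma H=H+\kappa,\qquad\text{so that}\quad 0<-\gamma H<\tfrac12<\kappa<a.$$
Constants may now also depend on $T$ and $N(0,T)$.

### 5.1 Increments of the drift

For a smooth drift, apply Theorem 3 with $\eta=-\gamma$ and $m=\infty$. For $0<r-s\le1$ it gives
$$|E_sb_r(X_r)|\le C\|b_r\|_{\mathcal B^\gamma_{\infty,\infty}}\|\mu_{s,r}\|_{\mathcal B^{-\gamma}_{1,1}}\le C(r-s)^{\gamma H}.$$
Integrating in $r$ and adding the bound of Proposition 6, we obtain on sufficiently short intervals
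$$E_s|\varphi_{s'}-\varphi_s|\le C(s'-s)^a. \tag{14}$$
Adding a bounded number of such intervals gives (14) for all $0\le s<s'\le T$. By Fatou's lemma, (14) also holds for general $b$, with $\varphi=X-x_0-B$. This is the only information about the equation that we need.

We use the classical John–Nirenberg inequality for processes ([19]; see [13, Proposition 2.2 and Theorem 2.3] for this form). It states that if $V$ is continuous and adapted, and $E_r|V_{r'}-V_r|\le L$ for all $s\le r\le r'\le s'$, then $E_s\exp(c|V_{s'}-V_s|/L)\le2$ with an absolute constant $c>0$. Thus
$$E_s\exp\big(c|\varphi_{s'}-\varphi_s|/(s'-s)^a\big)\le2. \tag{15}$$

### 5.2 Freezing in the supremum norm

Fix $t\in(0,T]$ and put
$$Z_s=x_0+\varphi_s+E_sB_t,\qquad 0\le s\le t.$$
Then $Z_0=x_0$ and $Z_t=X_t$. For $s<t$, let $\Gamma_s$ be the Gaussian density of $B_t-E_sB_t$.

Let $u\le s<t$, and let $\mathcal A\in\mathcal F_u$ have positive probability. Given $\mathcal A$, the variable $x_0+\varphi_s+B_t$ has the continuous density
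$$p_s^{\mathcal A}(y)=E[\Gamma_s(y-Z_s)\mid\mathcal A].$$

**Lemma 7.** *Given $\mathcal A$, the variable $X_t$ has a continuous density $p^{\mathcal A}$. With $s_j=t-2^{-j}(t-u)$,*
$$\|p^{\mathcal A}-p^{\mathcal A}_{s_j}\|_\infty\le C(t-s_j)^\kappa\,\sigma(u,t)^{-d},\qquad j\ge0.$$

*Proof.* Put $s=s_j$, $s'=s_{j+1}$ and $h=t-s$. Let $G=E_{s'}B_t-E_sB_t$ and $\zeta=\varphi_{s'}-\varphi_s$. Since $\Gamma_s(x)=E_s\Gamma_{s'}(x-G)$,
$$p^{\mathcal A}_{s'}(y)-p^{\mathcal A}_s(y)=E\big[\Gamma_{s'}(y-Z_s-G-\zeta)-\Gamma_{s'}(y-Z_s-G)\,\big|\,\mathcal A\big].$$

Let $\chi(x)=h^{-Hd}(1+|x|/h^H)^{-d-1}$. The ratio $\chi(x-x')/\chi(x)$ lies between $(1+|x'|/h^H)^{-d-1}$ and $(1+|x'|/h^H)^{d+1}$. Using (2), we have
$$|\nabla\Gamma_{s'}|\le Ch^{-H}\chi,\qquad \chi\le C\,\chi*\Gamma_s,\qquad \|\chi\|_{L^1}\le C.$$
By the mean value theorem, the difference inside the expectation is at most, in absolute value,
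$$C\chi(y-Z_s)\,\frac{|\zeta|}{h^H}\Big(1+\frac{|G|+|\zeta|}{h^H}\Big)^{d+1}.$$
By (2) and (15), each moment of $G/h^H$ and of $\zeta/h^{H+\kappa}$, conditional on $\mathcal F_s$, is bounded by a constant. Hence
$$|p^{\mathcal A}_{s'}(y)-p^{\mathcal A}_s(y)|\le Ch^\kappa E[\chi(y-Z_s)\mid\mathcal A]\le Ch^\kappa(\chi*p^{\mathcal A}_s)(y)\le Ch^\kappa\|p^{\mathcal A}_s\|_\infty.$$

The factors $h^\kappa=(t-s_j)^\kappa$ decay geometrically, so
$$\sup_j\|p^{\mathcal A}_{s_j}\|_\infty\le C\|p^{\mathcal A}_u\|_\infty\le C\sigma(u,t)^{-d}.$$
Therefore $p^{\mathcal A}_{s_j}$ converges uniformly at the stated rate. Since $x_0+\varphi_{s_j}+B_t\to X_t$ almost surely, the limit is the density of $X_t$ given $\mathcal A$. ∎

Taking $u=0$ and $\mathcal A=\Omega$ shows that $X_t$ has a continuous density $p=p(t,\cdot)$. Fix $y$ and put $\xi=|y-x_0|/t^H$.

### 5.3 Upper bound

We balance the error in Lemma 7 against a tail bound, in the spirit of [4]. For $s\le t$, cut $[0,s]$ into $k$ equal pieces and apply (15) on each in turn, as in [13]. Since $(s/k)^a\le Ct^Hk^{-1/2}$, this gives
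$$E\exp\big(c\sqrt k\,|\varphi_s|/t^H\big)\le2^k.$$
Take $k=1+\lfloor\varepsilon\xi^2\rfloor$ with $\varepsilon>0$ a small constant. Markov's inequality gives $P(|\varphi_s|>\xi t^H/4)\le Ce^{-c\xi^2}$. The Gaussian variable $E_sB_t$ satisfies the same bound.

So $|y-Z_s|\ge\xi t^H/2$ outside an event of probability at most $Ce^{-c\xi^2}$. It follows that
$$p^\Omega_s(y)\le C\sigma(s,t)^{-d}e^{-c\xi^2}.$$
By Lemma 7 and (2), for every $j\ge0$,
$$t^{Hd}p(y)\le C\big(2^{-j\kappa}+2^{jHd}e^{-c\xi^2}\big).$$
Choosing $j=\lfloor\varepsilon'\xi^2\rfloor$, with $\varepsilon'>0$ a small constant, proves the upper bound.

### 5.4 Lower bound

We apply the classical chaining argument to $Z$; see [11, 3] for its use outside the Markov setting. For $H<\frac12$, the kernel is [15, Section 5.1.3]
$$K(t,r)=c_H\Big[\big(\tfrac rt\big)^{\frac12-H}(t-r)^{H-\frac12}+\big(\tfrac12-H\big)r^{\frac12-H}\int_r^tv^{H-\frac32}(v-r)^{H-\frac12}\,dv\Big].$$
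Hence $K(t,r)\ge ct^{H-1/2}$ for $0<r<t$. To see this, keep the first term if $r\ge t/2$, and otherwise keep the integral over $(r,2r)$.

Let $n=n_0+\lceil\xi^2\rceil$, where $n_0$ is a large constant, and put $\tau=t^H/\sqrt n$. Since $\int_0^tK(t,r)^2dr=t^{2H}$, we can choose $0=r_0<\dots<r_n=t$ with
$$\int_{r_k}^{r_{k+1}}K(t,r)^2\,dr=\tau^2.$$
The lower bound on $K$ gives $r_{k+1}-r_k\le Ct/n$. Define
$$y_k=x_0+\frac kn(y-x_0),\qquad \mathcal A_k=\{|Z_{r_k}-y_k|\le\tau\}\in\mathcal F_{r_k}.$$
Then $P(\mathcal A_0)=1$. Since $n\ge\xi^2$, we have $|y_{k+1}-y_k|\le\tau$, and so $|y_{k+1}-Z_{r_k}|\le2\tau$ on $\mathcal A_k$.

Now
$$Z_{r_{k+1}}=Z_{r_k}+G_k+(\varphi_{r_{k+1}}-\varphi_{r_k}),$$
where $G_k\sim\mathcal N(0,\tau^2I)$ is independent of $\mathcal F_{r_k}$. On $\mathcal A_k$,
$$P\big(|Z_{r_k}+G_k-y_{k+1}|\le\tau/2\,\big|\,\mathcal F_{r_k}\big)\ge2c_0,$$
with $c_0>0$ depending only on $d$. By (14) and Markov's inequality,
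$$P\big(|\varphi_{r_{k+1}}-\varphi_{r_k}|>\tau/2\,\big|\,\mathcal F_{r_k}\big)\le Cn^{1/2-a}.$$
Because $a>\frac12$, this is at most $c_0$ when $n_0$ is large. Thus $P(\mathcal A_{k+1})\ge c_0P(\mathcal A_k)$, and $P(\mathcal A_{n-1})\ge c_0^n$.

For the last step, apply Lemma 7 with $u=r_{n-1}$, $\mathcal A=\mathcal A_{n-1}$ and $j=0$. Here $\sigma(u,t)=\tau$, and $|y-Z_u|\le2\tau$ on $\mathcal A$. So $p^{\mathcal A}_u(y)\ge c\tau^{-d}$, and for $n_0$ large,
$$p^{\mathcal A}(y)\ge\tau^{-d}(c-Cn^{-\kappa})\ge\tfrac c2\,t^{-Hd}.$$
Finally, $p\ge P(\mathcal A)\,p^{\mathcal A}$ almost everywhere, and hence everywhere by continuity. Therefore
$$p(y)\ge\tfrac c2\,c_0^{\,n}\,t^{-Hd}\ge C^{-1}t^{-Hd}e^{-C\xi^2}.$$
This completes the proof of Theorem 2. ∎
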